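\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{deef}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\re}{\operatorname{Re}}

\title{The magnitude and boundary layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gimperlein, Goffeng and Louca on the magnitude function of a compact manifold with boundary. It covers positive definiteness at large scales, the complete asymptotic expansion, the geometric form of the coefficients and the meromorphic continuation. Instead of factorizing and inverting the magnitude operator, we write down an approximate weight distribution as a Laplace integral in the distance to the boundary. All coefficients then come from one recursion for rational functions with poles at $0$ and $\pm1$. As an application we compute the fourth coefficient of a Euclidean domain by hand, in every dimension.
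\end{abstract}

\maketitle

\section{Introduction}

\emph{Magnitude} is a measure of the size of a metric space, due to Leinster \cite{leinster}. A compact metric space $(X,\rd)$ is called positive definite if the matrix $(\e^{-\rd(x,y)})_{x,y\in\Xi}$ is positive definite for every finite $\Xi\subseteq X$. In that case $\mathrm{mag}(\Xi)$ is the sum of the entries of the inverse matrix, and $\mathrm{mag}(X)$ is the supremum of these numbers \cite{meckes1}. The magnitude function is $\mathcal{M}_X(R):=\mathrm{mag}(X,R\cdot\rd)$.

Leinster and Willerton \cite{leinwill} conjectured that for a convex body in $\R^n$ this function is a polynomial whose coefficients are multiples of the intrinsic volumes. Barcel\'o and Carbery \cite{barcarbs} showed that this fails for the five-dimensional ball. Gimperlein and Goffeng \cite{gg} proved an asymptotic substitute for smooth domains in odd dimensions, where the problem reduces to a differential equation. Gimperlein, Goffeng and Louca \cite{ggl,ggltech} then treated all dimensions, as well as manifolds with boundary.

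This article gives a simpler proof of their theorem. In the plane the result reads as follows.

\begin{thm}
\label{planar}
Let $X\subseteq\R^2$ be a compact domain whose boundary is smooth and has curvature $H$. Then $\mathcal{M}_X$ continues meromorphically to $\C\setminus\{0\}$. As $R\to+\infty$ it has a complete asymptotic expansion, which begins
$$2\pi\mathcal{M}_X(R)\sim\mathrm{Area}(X)R^2+\frac32\mathrm{Length}(\partial X)R+\frac98\int_{\partial X}H\,\rd S-\frac{3}{16R}\int_{\partial X}H^2\,\rd S+\cdots.$$
\end{thm}

This is \cite[Theorem 1.1]{ggl} together with one more term, whose form was found there by computer algebra. It follows from Theorem \ref{main} and Proposition \ref{fourth} below.

The only earlier proof of the general theorem that we know is the one in \cite{ggl,ggltech}. The later treatment of general closed manifolds in \cite{ggriesz} also rests on \cite{ggltech}. That proof computes the full symbol of the operator with kernel $\e^{-R\rd(x,y)}$ and factorizes it to all orders near the boundary, in a calculus of mixed-regularity symbols. It then constructs parametrices of both factors, glues them to an interior parametrix, and expands the result applied to the constant function.

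Our starting point is that magnitude requires the solution of only one equation, whose right hand side does not oscillate. One therefore expects the solution to vary rapidly only across the boundary. For such functions the tangential frequency can be set to zero from the outset, and all that remains of the factorization is $1-\lambda^2=(1-\lambda)(1+\lambda)$.

\section{Overview and main result}
\label{sec:overview}

Let $X$ be a smooth, compact $n$-dimensional manifold with possibly empty boundary. Put $\mu:=(n+1)/2$, and let $\omega_n$ be the volume of the unit ball in $\R^n$. A distance function $\rd$ on $X$ is \emph{regular at the diagonal} if $\rd^2$ is smooth near the diagonal and, in coordinates,
$$\rd(x,y)^2=g_x(x-y,x-y)+O(|x-y|^3)$$
for a Riemannian metric $g$. All geometric notions below refer to $g$, including the measures $\rd x$ and $\rd S$ and the $L^2$-pairing $\langle\cdot,\cdot\rangle$.

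We regard $X$ as a domain in a closed manifold $M$, such as its double. The elements of the Sobolev space $H^{-\mu}(M)$ supported in $X$ form the space $\dot H^{-\mu}(X)$. It contains $C_c^\infty(X^\circ)$ as a dense subspace, and its dual is the space $\overline H^\mu(X)$ of restrictions of $H^\mu(M)$ to $X^\circ$ \cite[Appendix B.2]{horm}.

Choose a real, symmetric, smooth cutoff $\chi(x,y)$, equal to $1$ near the diagonal and supported close to it. Let $\mathcal{Z}(R)$ and $L(R)$ be the integral operators on $X$ with kernels $\e^{-R\rd}$ and $(1-\chi)\e^{-R\rd}$. We use the hypotheses of \cite{ggl,ggltech} in the following form.

\begin{deef}
The distance function has \emph{property (MR)} if it is regular at the diagonal and
$$\|L(R)\|_{\dot H^{-\mu}(X)\to\overline H^\mu(X)}=O(R^{-\infty})\quad\text{as }R\to+\infty.$$
Let $\Gamma\subseteq\C\setminus\{0\}$ be a connected open sector containing all large positive numbers. The distance function has \emph{property (SMR)} on $\Gamma$ if, in addition, $(L(R))_{R\in\Gamma}$ is a holomorphic family of compact operators between these spaces.
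\end{deef}

Changing $\chi$ changes $L(R)$ by a smooth kernel which is entire in $R$ and exponentially small as $R\to+\infty$. So the choice of $\chi$ is irrelevant. For the same reason, a regular distance function with $\rd^2$ smooth on $X\times X$ has property (SMR) on $\C\setminus\{0\}$. This covers domains and submanifolds of Euclidean space.

To state the theorem for all such distance functions, define symmetric tensors $E_l$ on $X$ by the Taylor series
$$\rd(x,\exp_xz)^2\sim|z|^2+\sum_{l\geq4}E_l(z).$$
Here and below $E(z)$ means $E(z,\dots,z)$. There is no cubic term. Indeed, the difference between $\rd^2$ and the squared geodesic distance is symmetric in $x$ and $y$, while a leading cubic term would change sign when they are exchanged. Put
$$s_\rd:=s+3n(n+2)\overline{E}_4,$$
where $s$ is the scalar curvature and $\overline E_4$ is the mean of $E_4$ over the unit sphere of $T_xX$. \emph{For a geodesic distance all $E_l$ vanish and $s_\rd=s$.} We write $\mathrm{II}$ for the second fundamental form of $\partial X$ and $H$ for the mean curvature, normalized so that $H=1$ for the unit ball.

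A \emph{universal polynomial} in a family of tensors is a linear combination of complete contractions of their products, with coefficients independent of $(X,\rd)$ for fixed $n$. We assign the degrees $k+2$, $k+l-2$ and $k+1$ to $\nabla^k\mathrm{Riem}$, $\nabla^kE_l$ and $\nabla^k\mathrm{II}$, and degree $0$ to the unit normal.

\begin{thm}[Gimperlein--Goffeng--Louca]
\label{main}
Suppose that $\rd$ has property (MR). Then there is an $R_0$ such that $(X,R\cdot\rd)$ is positive definite for $R>R_0$, and
$$\mathcal{M}_X(R)\sim\frac1{n!\omega_n}\sum_{j=0}^\infty c_j(X)R^{n-j}\quad\text{as }R\to+\infty.$$
The coefficients have the following properties:
\begin{itemize}
\item $c_0(X)=\mathrm{vol}_n(X)$ and $c_1(X)=\frac{n+1}2\mathrm{vol}_{n-1}(\partial X)$.
\item $c_2(X)=\frac{n+1}6\int_Xs_\rd\,\rd x+\frac{(n+1)^2(n-1)}8\int_{\partial X}H\,\rd S$, with no boundary term if $n=1$.
\item $c_j(X)=\int_XA_j\,\rd x+\int_{\partial X}B_j\,\rd S$ for all $j$. Here $A_j$ is a universal polynomial of degree $j$ in the covariant derivatives of the curvature and of the $E_l$, and $A_j=0$ for odd $j$. The function $B_j$ is a universal polynomial of degree $j-1$ in the same tensors, the unit normal and the covariant derivatives of $\mathrm{II}$.
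\end{itemize}
If $\rd$ has property (SMR) on $\Gamma$, then $\mathcal{M}_X$ continues meromorphically to $\Gamma$.
\end{thm}

For geodesic distances this is the main theorem \cite[Theorem 2.1]{ggl}. The expansion for general distance functions is \cite[Theorem 6.5]{ggl}. The proof is modelled on the following example.

\begin{example}[Half-space]
\label{halfspace}
Put $h=1/R$. Convolution with $h^{-n}\e^{-|x|/h}/(n!\omega_n)$ on $\R^n$ multiplies $\e^{\lambda x_n/h}$ by $(1-\lambda^2)^{-\mu}$. It therefore maps
$$\frac1{2\pi i}\int\e^{\lambda x_n/h}(1+\lambda)^\mu\frac{\rd\lambda}\lambda\qquad\text{to}\qquad\frac1{2\pi i}\int\e^{\lambda x_n/h}(1-\lambda)^{-\mu}\frac{\rd\lambda}\lambda,$$
where we integrate upwards along a line with $0<\re\lambda<1$. The first integrand has no singularity to the right of the line, so the first integral is a distribution supported in $x_n\geq0$. The only singularity of the second integrand to the left of the line is the pole at $0$, so the second integral equals $1$ for $x_n>0$. Thus the first integral is a weight distribution for the half-space.
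\end{example}

Section \ref{sec:weights} shows that $\mathcal{M}_X(R)$ can be computed from any approximate solution of $\mathcal{Z}(R)u=1$. Section \ref{sec:exp} computes the action of the operator on $\e^{\lambda\rho/h}\phi$, where $\rho$ is the distance to the boundary. The corrections to the multiplier $(1-\lambda^2)^{-\mu}$ turn out to be rational in $\lambda$. Section \ref{sec:boundary} cancels them by adding rational terms to the factor $1/\lambda$ in Example \ref{halfspace}. This one construction handles both the interior and the boundary.

Several ingredients are borrowed. The Hilbert space description of magnitude is due to Meckes \cite{meckes1,meckes}. Localization to the diagonal, the G\aa rding inequality and the analytic Fredholm theorem play the same roles as in \cite{ggl,ggltech}, where partial fractions are also used, to factorize the full symbol. Formula \eqref{kernel} is an instance of Kuranishi's change of variables. Example \ref{halfspace} is the classical Wiener--Hopf method, see \cite{eskin}. Correcting it order by order is a boundary layer construction in the tradition of Vishik and Lyusternik \cite{vl}. The scalar curvature term is computed as Willerton \cite{will} computed it for homogeneous spaces.

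No result of \cite{ggl,ggltech} is used in the proof. Those papers also describe the whole inverse $\mathcal{Z}(R)^{-1}$, which our argument neither needs nor provides.

\section{Weight distributions and the magnitude operator}
\label{sec:weights}

From now on $h=1/R\in(0,\frac12]$ and $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$. Constants are independent of $h$.

\subsection{An exact formula near the diagonal}

In a small convex chart, Taylor's formula with integral remainder gives
\begin{equation}
\label{G}
\rd(x,y)^2=G(x,y)(x-y)\cdot(x-y),\qquad G(x,x)=g(x),
\end{equation}
with a smooth, positive definite matrix $G$.

We first use this to extend $\rd$. Continue $G$ across $\partial X$ in boundary charts, and put $G=1$ in charts of $M$ disjoint from $X$. Glue the right hand sides of \eqref{G} by a partition of unity in $x$, and symmetrize in $x$ and $y$. This extends $\rd^2$ to a neighborhood of the diagonal of $M\times M$ and $g$ to $M$, and regularity at the diagonal is preserved. The triangle inequality is not needed outside $X$.

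With $\chi$ supported close to the diagonal of $M\times M$, set
$$Z:=\frac{h^{-n}}{n!\omega_n}\mathcal{Z}(1/h),\qquad Qu(x):=\frac{h^{-n}}{n!\omega_n}\int_M\chi(x,y)\e^{-\rd(x,y)/h}u(y)\,\rd y.$$
Property (MR) says that
\begin{equation}
\label{MR}
\|Zu-Qu\|_{\overline H^\mu(X)}\leq C_Nh^N\|u\|_{\dot H^{-\mu}(X)}\quad\text{for all $N$ and small $h$}.
\end{equation}
Away from the diagonal, the kernel of $Q$ is smooth and $O(h^\infty)$ with all derivatives.

Let $\kappa(z):=\e^{-|z|}/(n!\omega_n)$. The Fourier transform of $\e^{-|z|}$ is a multiple of the Poisson kernel, and analytic continuation of this classical formula gives
\begin{equation}
\label{poisson}
\int_{\R^n}\kappa(z)\e^{\zeta\cdot z}\,\rd z=(1-\zeta\cdot\zeta)^{-\mu},\qquad\zeta\in\C^n,\ |\re\zeta|<1.
\end{equation}
Consider a chart $\Omega$ so small that \eqref{G} holds and $\chi=1$ on $\Omega\times\Omega$. Let $k_h$ be the kernel of $Q$ with respect to Lebesgue measure $\rd^ny$. A linear substitution in \eqref{poisson} and Fourier inversion give
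\begin{equation}
\label{kernel}
\e^{-\zeta\cdot(x-y)/h}k_h(x,y)=(2\pi)^{-n}\int_{\R^n}\e^{i(x-y)\cdot\eta}a(x,y,\zeta+ih\eta)\,\rd\eta
\end{equation}
whenever $G^{-1}\re\zeta\cdot\re\zeta<1$, where
$$a(x,y,\zeta):=\Big(\frac{\det g(y)}{\det G(x,y)}\Big)^{1/2}\big(1-G(x,y)^{-1}\zeta\cdot\zeta\big)^{-\mu}.$$
The integral converges absolutely, because $2\mu>n$.

\subsection{Positivity and magnitude}

In this section only, we use the basic facts about semiclassical pseudodifferential operators on a closed manifold \cite[Appendix E.1]{dz}. Suppose that a kernel is smooth and $O(h^\infty)$ off the diagonal, and is locally $(2\pi)^{-n}\int\e^{i(x-y)\cdot\eta}p(x,y,h\eta)\,\rd\eta$ with $p$ a symbol of order $m$. Then it defines an element of $\Psi_h^m(M)$ with principal symbol $p(x,x,\xi)$. Every symbol is the principal symbol of some operator. Principal symbols respect products and adjoints, and they determine the operator modulo $h\Psi_h^{m-1}(M)$. Elements of $\Psi_h^m(M)$ are uniformly bounded $H_h^t\to H_h^{t-m}$, where $H^t_h$ is $H^t(M)$ normed with the weight $\langle h\eta\rangle^t$ in place of $\langle\eta\rangle^t$.

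By \eqref{kernel} with $\zeta=0$, the operator $Q$ lies in $\Psi_h^{-2\mu}(M)$ and has principal symbol $(1+|\xi|_g^2)^{-\mu}$.

\begin{prop}
\label{positive}
Assume (MR). For small $h$, the operator $Z:\dot H^{-\mu}(X)\to\overline H^\mu(X)$ is invertible with $\|Z^{-1}\|\leq C$. Moreover, $(X,R\cdot\rd)$ is positive definite and
\begin{equation}
\label{magformula}
\mathcal{M}_X(R)=\langle\mathcal{Z}(R)^{-1}1,1\rangle=\frac{R^n}{n!\omega_n}\langle Z^{-1}1,1\rangle.
\end{equation}
\end{prop}

\begin{proof}
Choose $\Lambda_\pm\in\Psi_h^{\pm\mu}(M)$ with principal symbols $(1+|\xi|_g^2)^{\pm\mu/2}$. Then $Q-\Lambda_-^*\Lambda_-\in h\Psi_h^{-2\mu}(M)$ and $\Lambda_+\Lambda_--1\in h\Psi_h^0(M)$. Hence
$$\langle Qu,u\rangle\geq\|\Lambda_-u\|_{L^2}^2-Ch\|u\|_{H_h^{-\mu}}^2,\qquad\|u\|_{H_h^{-\mu}}\leq C\|\Lambda_-u\|_{L^2}+Ch\|u\|_{H_h^{-\mu}}.$$
The norm of $H_h^{-\mu}$ dominates that of $H^{-\mu}$. Together with \eqref{MR} this gives, for some $c>0$ and small $h$,
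\begin{equation}
\label{coercive}
\langle Zu,u\rangle\geq c\|u\|_{H^{-\mu}}^2,\qquad u\in\dot H^{-\mu}(X).
\end{equation}
The first claim follows by the Lax--Milgram lemma.

Since $\mu>n/2$, the map $x\mapsto\delta_x$ is continuous from $X$ to $\dot H^{-\mu}(X)$. Approximating point masses by bump functions in $C_c^\infty(X^\circ)$ shows that $\langle\mathcal{Z}(R)\delta_x,\delta_y\rangle=\e^{-R\rd(x,y)}$. So \eqref{coercive} implies positive definiteness.

Completing the square shows that the magnitude of a finite set $\Xi$ is the maximum of $2\langle u,1\rangle-\langle\mathcal{Z}(R)u,u\rangle$ over real measures $u$ on $\Xi$. Finitely supported measures are dense in $\dot H^{-\mu}(X)$, because every $\phi\in C_c^\infty(X^\circ)$ is a limit of Riemann sums for $\int\phi(x)\delta_x\,\rd x$. Therefore $\mathcal{M}_X(R)$ is the supremum of the same expression over all real $u\in\dot H^{-\mu}(X)$. Completing the square again gives \eqref{magformula}.
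\end{proof}

\subsection{Meromorphic continuation}

\begin{prop}
\label{mero}
If $\rd$ has property (SMR) on $\Gamma$, then $\mathcal{M}_X$ continues meromorphically to $\Gamma$.
\end{prop}

\begin{proof}
Fix $R_1>0$ so large that $\mathcal{Z}(R_1)$ is invertible. For $R\in\C$,
$$\e^{-R\rd}=w_R\,\e^{-R_1\rd}+v_R,\qquad w_R:=\frac{\sinh(R\rd)}{\sinh(R_1\rd)},\quad v_R:=\cosh(R\rd)-w_R\cosh(R_1\rd).$$
Both $w_R$ and $v_R$ are smooth functions of $\rd^2$ and entire in $R$, and $w_R=R/R_1$ on the diagonal. So the kernels $\chi\e^{-R\rd}$ define an entire family of pseudodifferential operators of order $-2\mu$, whose principal symbol is $R/R_1$ times the one at $R_1$. Operators of order $-2\mu-1$ are compact $H^{-\mu}(M)\to H^\mu(M)$. By (SMR), it follows that $\mathcal{Z}(R)-(R/R_1)\mathcal{Z}(R_1)$ is compact and holomorphic on $\Gamma$.

Thus $\mathcal{Z}$ is a holomorphic family of Fredholm operators on a connected open set, invertible at one point. By the analytic Fredholm theorem \cite[Appendix C]{dz}, its inverse is meromorphic. Now apply \eqref{magformula}.
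\end{proof}

\section{The operator $Q$ on exponentials}
\label{sec:exp}

We cover $X$ by small charts $\Omega\subseteq M$ whose last coordinate $\rho=x_n$ is chosen as follows. Around a boundary point, $\rho$ is the signed Riemannian distance to $\partial X$, positive in $X^\circ$. Around an interior point, we take $\Omega\subseteq X^\circ$ and let $\rho$ be the Riemannian distance to a nearby point outside $\overline\Omega$. In both cases
$$|\nabla\rho|=1\qquad\text{and}\qquad X^\circ\cap\Omega=\{\rho>0\}.$$
In particular $G(x,x)^{-1}e_n\cdot e_n=1$. We shrink $\Omega$ so that $G^{-1}e_n\cdot e_n\leq2$ on $\Omega\times\Omega$, so that it lies in a normal neighborhood of each of its points, and so that it is relatively compact in a larger chart of the same kind. We write $\partial_\rho$ for differentiation along $\nabla\rho$, and $\Delta=\operatorname{div}\nabla$.

\subsection{Expansion in a chart}

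\begin{lem}
\label{wkb}
There are differential operators $P_{j,k}$ on $\Omega$ with the following property. Put
\begin{equation}
\label{rational}
P_j(\lambda):=(1-\lambda^2)^{-2j}\sum_{k=0}^{3j}\lambda^kP_{j,k}.
\end{equation}
Then $P_0=1$, and for $\phi\in C_c^\infty(\Omega)$, $N\geq1$ and $|\re\lambda|\leq\frac12$ we have on $\Omega$
\begin{equation}
\label{expansion}
\e^{-\lambda\rho/h}Q(\e^{\lambda\rho/h}\phi)=(1-\lambda^2)^{-\mu}\Big(\sum_{j<N}h^jP_j(\lambda)\phi+h^Nr_N\Big).
\end{equation}
The function $r_N$ and each of its $x$-derivatives is bounded uniformly in $x$, $\lambda$ and $h$.
\end{lem}

\begin{proof}
By \eqref{kernel}, the left hand side is $\int b(x,\eta,\lambda e_n+ih\eta)\,\rd\eta$, where
$$b(x,\eta,\zeta):=(2\pi)^{-n}\int\e^{i(x-y)\cdot\eta}a(x,y,\zeta)\phi(y)\,\rd^ny.$$
For $\re\zeta\in[-\frac12,\frac12]e_n$ we have $\re(1-G^{-1}\zeta\cdot\zeta)\geq c\langle\zeta\rangle^2$. Integration by parts in $y$ then shows that $b$ and its derivatives in $(x,\zeta)$ are $O(\langle\eta\rangle^{-\infty}\langle\zeta\rangle^{-2\mu})$. Also $\langle\lambda e_n+ih\eta\rangle^{-1}\leq C\langle\lambda\rangle^{-1}\langle\eta\rangle$. So the left hand side is smooth down to $h=0$, and all its derivatives in $(x,h)$ are $O(\langle\lambda\rangle^{-2\mu})$. Taylor's formula in $h$ gives \eqref{expansion} with the stated remainder.

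By Fourier inversion, the coefficient of $h^j$ is
$$\sum_{|\alpha|=j}\frac1{\alpha!}\partial_y^\alpha\partial_\zeta^\alpha\big(a(x,y,\zeta)\phi(y)\big)\Big|_{y=x,\ \zeta=\lambda e_n}.$$
The derivative $\partial_y^\beta\partial_\zeta^\alpha a$ is $(1-G^{-1}\zeta\cdot\zeta)^{-\mu-|\alpha|-|\beta|}$ times a polynomial in $\zeta$ of degree at most $|\alpha|+2|\beta|$. Here $|\beta|\leq|\alpha|=j$, and $G^{-1}\zeta\cdot\zeta=\lambda^2$ at the point of evaluation. This gives the form \eqref{rational}, with $P_0=1$.
\end{proof}

\subsection{Geometry of the coefficients}

Give $\nabla^k\rho$ degree $k-1$ for $k\geq1$, and give $\nabla^k\phi$ degree $k$. We call a linear differential operator $P$ \emph{natural of degree $j$} if $P\phi$ is a universal polynomial, homogeneous of degree $j$, in these tensors and the covariant derivatives of the curvature and of the $E_l$. Compositions of natural operators are natural, and the degrees add.

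\begin{lem}
\label{geometry}
The operators $P_{j,k}$ are natural of degree $j$. The operators $P_j(0)$ do not involve $\rho$, and they vanish for odd $j$. Moreover,
$$P_1(\lambda)=\frac{\mu\lambda}{1-\lambda^2}(2\partial_\rho+\Delta\rho),\qquad P_2(0)1=-\frac{n+1}6s_\rd.$$
\end{lem}

\begin{proof}
We compute the same Taylor series in normal coordinates. Fix $x$ and $\lambda\in i\R$, and choose orthonormal coordinates $z$ on $T_xM$ with $\nabla\rho=e_n$. With $y=\exp_x(hz)$, the left hand side of \eqref{expansion} becomes
\begin{equation}
\label{normal}
\frac1{n!\omega_n}\int\e^{-\rd(x,y)/h}\,\e^{\lambda(\rho(y)-\rho(x))/h}\,\phi(y)J(hz)\,\rd z,
\end{equation}
where $J$ is the volume density in normal coordinates. The integrand, extended by zero outside the chart, is smooth in $h\geq0$. Each of its $h$-derivatives is $O(\e^{-c|z|})$, as one sees by writing $\rd^2$ in the form \eqref{G} in these coordinates. So we may expand under the integral sign, using
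\begin{align*}
\frac{\rd(x,y)}h&\sim\Big(|z|^2+\sum_{l\geq4}h^{l-2}E_l(z)\Big)^{1/2},&\phi(y)&\sim\sum_{k\geq0}\frac{h^k}{k!}\nabla^k\phi(z),\\
\frac{\rho(y)-\rho(x)}h&\sim z_n+\sum_{k\geq2}\frac{h^{k-1}}{k!}\nabla^k\rho(z),&J(hz)&\sim1-\frac{h^2}6\mathrm{Ric}(z)+\cdots.
\end{align*}
By the Jacobi equation, the $k$-th Taylor coefficient of $J$ is a universal expression of degree $k$ in the curvature and its covariant derivatives.

The coefficient of $h^j$ in the integrand is thus $\kappa(z)\e^{\lambda z_n}$ times a universal expression of degree $j$ in these tensors, evaluated on $z$, with coefficients depending on $\lambda$ and $|z|$. By symmetry under $O(n-1)$, integration replaces each tensor power of $z$ by a combination of products of $g$ and $\nabla\rho$. Hence $P_j(\lambda)$ is natural of degree $j$. Interpolating \eqref{rational} at $3j+1$ imaginary values of $\lambda$ shows the same for $P_{j,k}$.

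For $\lambda=0$, the function $\rho$ drops out and the symmetry group is $O(n)$. The coefficient of $h^j$ then has the parity of $j$ as a function of $z$. So $P_j(0)=0$ for odd $j$.

The coefficient of $h$ in \eqref{normal} is
$$\int\kappa(z)\e^{\lambda z_n}\Big(\nabla\phi(z)+\frac\lambda2\nabla^2\rho(z)\,\phi\Big)\rd z.$$
Since $|\nabla\rho|=1$, we have $\nabla^2\rho(e_n,\cdot)=0$. Differentiating \eqref{poisson} gives, for $k,l<n$,
$$\int\kappa\,\e^{\lambda z_n}z\,\rd z=\frac{2\mu\lambda e_n}{(1-\lambda^2)^{\mu+1}},\qquad\int\kappa\,\e^{\lambda z_n}z_kz_l\,\rd z=\frac{2\mu\delta_{kl}}{(1-\lambda^2)^{\mu+1}}.$$
This yields $P_1$. Finally, since $\int\kappa|z|^k\,\rd z=n(n+1)\cdots(n+k-1)$,
\[
P_2(0)1=-\int\kappa(z)\Big(\frac{\mathrm{Ric}(z)}6+\frac{E_4(z)}{2|z|}\Big)\rd z=-\frac{n+1}6s-\frac{n(n+1)(n+2)}2\overline E_4.\qedhere
\]
\end{proof}

\section{The magnitude function of a manifold with boundary}
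\label{sec:boundary}

\subsection{An approximate weight distribution}

We keep the chart $\Omega$ and superpose exponentials as in Example \ref{halfspace}. Put
$$I(F)(x):=\frac1{2\pi i}\int_{\re\lambda=h}\e^{\lambda\rho(x)/h}F(x,\lambda)\,\rd\lambda,$$
understood as the limit of the integrals over bounded segments. We need only one estimate.

\begin{lem}
\label{sobolev}
Let $t\in\R$. Suppose that $F$ vanishes for $x$ outside a fixed compact subset of $\Omega$, and that $|\partial_x^\alpha F|\leq C_\alpha|\lambda|^{-t-1}$ on $\re\lambda=h$ for all $\alpha$. Then $I(F)$ converges in $H^t(M)$, and $\|I(F)\|_{H^t}\leq Ch^{-t}$.
\end{lem}

\begin{proof}
Substitute $\lambda=h(1+i\sigma)$, so that $|\lambda|=h\langle\sigma\rangle$ and $I(F)=\frac h{2\pi}\int\e^{i\sigma x_n}\e^{x_n}F\,\rd\sigma$. For every large $k$, the Fourier transform at $\eta=(\eta',\eta_n)$ of the integral over any segment is bounded by
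$$Ch^{-t}\int_\R\langle\eta'\rangle^{-k}\langle\eta_n-\sigma\rangle^{-k}\langle\sigma\rangle^{-t-1}\,\rd\sigma\leq C'h^{-t}\langle\eta'\rangle^{-k}\langle\eta_n\rangle^{-t-1}.$$
The product of the right hand side with $\langle\eta\rangle^t$ is square integrable. The claim follows by dominated convergence.
\end{proof}

Consider the spaces of rational functions
$$\mathcal{R}_+:=\operatorname{span}\{\lambda^{-1},\,(1+\lambda)^{-k}:k\geq1\},\qquad\mathcal{R}_-:=\operatorname{span}\{(1-\lambda)^{-k}:k\geq1\}.$$
Their direct sum consists of the rational functions that vanish at infinity and are regular except for poles at $\pm1$ and a simple pole at $0$. Let $\Pi$ be the projection onto $\mathcal{R}_+$, which discards the principal part at $\lambda=1$. By \eqref{rational}, each $P_j(\lambda)$ preserves the algebraic tensor product $C_c^\infty(\Omega)\otimes(\mathcal{R}_+\oplus\mathcal{R}_-)$. Given $f\in C_c^\infty(\Omega)$, we can therefore define $q_j\in C_c^\infty(\Omega)\otimes\mathcal{R}_+$ by
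\begin{equation}
\label{recursion}
q_0:=\frac f\lambda,\qquad q_j:=-\Pi\sum_{l=1}^jP_l(\lambda)q_{j-l}.
\end{equation}
All $q_j$ vanish for $x\notin\operatorname{supp}f$.

\begin{prop}
\label{approx}
Assume (MR). For every $N\geq1$, the distribution
$$u_f:=\sum_{j<N}h^jI\big((1+\lambda)^\mu q_j\big)$$
belongs to $\dot H^{-\mu}(X)$, and $\|Zu_f-f\|_{\overline H^\mu(X)}=O(h^{N-\mu})$.
\end{prop}

\begin{proof}
On $\re\lambda=h$, every element of $\mathcal{R}_+$ is $O(|\lambda|^{-1})$, and $|1+\lambda|\leq2|\lambda|/h$. Lemma \ref{sobolev} with $t=-\mu$, applied to $h^\mu(1+\lambda)^\mu q_j$, shows that the integrals converge in $H^{-\mu}$ and that $\|u_f\|_{H^{-\mu}}=O(1)$. The functions $(1+\lambda)^\mu q_j$ are holomorphic and polynomially bounded on $\re\lambda\geq h$. By the Paley--Wiener theorem, $u_f$ vanishes where $\rho<0$. So $u_f\in\dot H^{-\mu}(X)$.

Choose $\psi\in C_c^\infty(\Omega)$ equal to $1$ near $\operatorname{supp}f$. Then $(1-\psi)Qu_f=O(h^\infty)$ in $C^\infty(M)$. In view of \eqref{MR}, it suffices to compare $\psi Qu_f$ with $f$. Since $Q$ is continuous on $H^{-\mu}$, we may apply it under the integral sign. Lemma \ref{wkb}, used with $N-j$ terms for $q_j$, gives
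\begin{equation}
\label{Qu}
\psi Qu_f=\sum_{j<N}h^jI\Big((1-\lambda)^{-\mu}\sum_{l=0}^jP_l(\lambda)q_{j-l}\Big)+h^NI(r).
\end{equation}
Here $r$ vanishes for $x\notin\operatorname{supp}\psi$, and $|\partial_x^\alpha r|\leq C_\alpha|1-\lambda|^{-\mu}|\lambda|^{-1}\leq C_\alpha|\lambda|^{-\mu-1}$. By Lemma \ref{sobolev} with $t=\mu$, the last term of \eqref{Qu} is $O(h^{N-\mu})$ in $H^\mu$.

At a point with $\rho(x)>0$, the other integrands are $O(|\lambda|^{-\mu-1})$ at infinity in $\re\lambda\leq h$, so we can close the contour to the left. For $j=0$, the only singularity is the pole at $0$, with residue $f(x)$. For $j\geq1$, the inner sum takes values in $\mathcal{R}_-$ by \eqref{recursion}, so there is no singularity. Hence the sum over $j$ in \eqref{Qu} equals $f$ on $X^\circ$.
\end{proof}

\subsection{Computing the asymptotics}

By induction in \eqref{recursion} and Lemma \ref{geometry}, $q_j$ is a finite sum of terms $q(\lambda)Pf$, where $q\in\mathcal{R}_+$ is universal and $P$ is natural of degree $j$. The Laurent series at $\lambda=0$,
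\begin{equation}
\label{laurent}
(1+\lambda)^\mu q_j=\sum_{k\geq0}\lambda^{k-1}U_{j,k}f,
\end{equation}
therefore defines natural differential operators $U_{j,k}$ of degree $j$. In particular, \eqref{recursion} and \eqref{laurent} also make sense for $f=1$. Let
$$T:=-\partial_\rho-\Delta\rho$$
be the formal adjoint of $\partial_\rho$. It is natural of degree $1$.

\begin{lem}
\label{mass}
For $N\geq\mu$,
\begin{align*}
\big\langle I((1+\lambda)^\mu q_j),1\big\rangle={}&\int_XU_{j,0}f\,\rd x\\
&+\sum_{k=1}^{N-1}h^k\int_{\partial X}T^{k-1}U_{j,k}f\,\rd S+O(h^N).
\end{align*}
\end{lem}

\begin{proof}
If we keep the terms $k<N$ of \eqref{laurent}, the error and its $x$-derivatives are $O(|\lambda|^{N-1})$ on $\re\lambda>0$. For small $\lambda$ this is Taylor's theorem, and for large $\lambda$ it holds because $N\geq\mu$. By Lemma \ref{sobolev} with $t=-N$, the error contributes $O(h^N)$.

For $\phi\in C_c^\infty(\Omega)$ we have $I(\lambda^{k-1}\phi)=h^k\phi\,\theta^{(k)}(\rho)$, where $\theta$ is the Heaviside function. Now $\theta(\rho)$ is the indicator function of $X$, and $\theta'(\rho)$ is the surface measure of $\partial X$ because $|\nabla\rho|=1$. For $k\geq1$, write $\theta^{(k)}(\rho)=\partial_\rho^{k-1}\theta'(\rho)$ and integrate by parts.
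\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Positive definiteness and the meromorphic continuation are Propositions \ref{positive} and \ref{mero}.

\emph{The expansion.} The projection $\Pi$ preserves the residue at $0$. So \eqref{recursion} gives
\begin{equation}
\label{interior}
U_{0,0}=1,\qquad U_{j,0}=-\sum_{l=1}^jP_l(0)U_{j-l,0}.
\end{equation}
By Lemma \ref{geometry}, $U_{j,0}$ does not involve $\rho$, so it is the same operator in every chart. All charts meeting $\partial X$ use the same $\rho$, so they also share the operators $U_{j,k}$ and $T$.

Write $1=\sum_\nu f_\nu$ near $X$, with finitely many smooth $f_\nu$, each compactly supported in one chart. Put $u:=\sum_\nu u_{f_\nu}$. By Propositions \ref{approx} and \ref{positive}, $\|u-Z^{-1}1\|_{H^{-\mu}}=O(h^{N-\mu})$. Using \eqref{magformula} and summing Lemma \ref{mass} over $\nu$, we obtain
\begin{align*}
n!\omega_nh^n\mathcal{M}_X(1/h)&=\langle u,1\rangle+O(h^{N-\mu})\\
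&=\sum_{j<N}h^j\Big(\int_XA_j\,\rd x+\int_{\partial X}B_j\,\rd S\Big)+O(h^{N-\mu}),
\end{align*}
where
\begin{equation}
\label{densities}
A_j:=U_{j,0}1,\qquad B_j:=\sum_{k=1}^jT^{k-1}U_{j-k,k}1\Big|_{\partial X}.
\end{equation}
Since $N$ is arbitrary, this is the asymptotic expansion.

\emph{The structure of the coefficients.} The claims about $A_j$, including its vanishing for odd $j$, follow from \eqref{interior} and Lemma \ref{geometry}. The function $B_j$ is a natural operator of degree $j-1$ applied to $1$. It remains to express the tensors $\nabla^k\rho$ on $\partial X$ through the unit normal $\nabla\rho$ and the covariant derivatives of $\mathrm{II}$ and of the curvature.

This follows by induction on $k$. A tangential derivative of $\nabla^k\rho$ is computed from the expression for $\nabla^k\rho$ by the Gauss and Weingarten formulas. For a normal derivative, the Ricci identity moves the normal direction to the innermost slot of $\nabla^{k+1}\rho$, up to terms in the curvature and lower derivatives of $\rho$. The identity $\nabla^k|\nabla\rho|^2=0$ expresses the result through $\nabla^2\rho,\dots,\nabla^k\rho$. Each step preserves the degree.

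\emph{The first three coefficients.} For $f=1$, Lemma \ref{geometry} gives
\begin{equation}
\label{q1}
q_0=\frac1\lambda,\qquad q_1=-\Pi\frac{\mu\Delta\rho}{1-\lambda^2}=-\frac{\mu\Delta\rho}{2(1+\lambda)}.
\end{equation}
Hence $U_{0,k}1=\binom\mu k$ and $U_{1,1}1=-\frac\mu2\Delta\rho$. On $\partial X$ we have $\Delta\rho=-(n-1)H$. So \eqref{interior} and \eqref{densities} yield $A_0=1$, $A_1=0$, $B_0=0$, $B_1=\mu$ and
\begin{align*}
A_2&=-P_2(0)1=\frac{n+1}6s_\rd,\\
B_2&=-\frac\mu2\Delta\rho-\binom\mu2\Delta\rho=\frac{\mu^2}2(n-1)H.\qedhere
\end{align*}
\end{proof}

\section{Some remarks about the fourth coefficient}
\label{sec:fourth}

This section is not needed for Theorem \ref{main}. It carries the recursion one step further.

\begin{prop}
\label{fourth}
Let $X\subseteq\R^n$ be a smooth, compact domain with the Euclidean distance. Then
$$c_3(X)=\int_{\partial X}\Big[\binom{\mu+1}3\big((\operatorname{tr}\mathrm{II})^2-|\mathrm{II}|^2\big)+\frac\mu8\big((\operatorname{tr}\mathrm{II})^2-2|\mathrm{II}|^2\big)\Big]\rd S.$$
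\end{prop}

\begin{proof}
Put $W:=\nabla^2\rho$ and $\tau:=\Delta\rho$. On $\partial X$ we have $\tau^2=(\operatorname{tr}\mathrm{II})^2$ and $|W|=|\mathrm{II}|$. Differentiating $|\nabla\rho|^2=1$ twice gives $\partial_\rho W=-W^2$. Hence $\partial_\rho\tau=-|W|^2$, and $\nabla^3\rho(z)$ is $-3z_n|Wz|^2$ plus a cubic form in $z_1,\dots,z_{n-1}$. The cubic form integrates to zero in \eqref{normal}, so
$$P_2(\lambda)1=(1-\lambda^2)^\mu\int\kappa(z)\e^{\lambda z_n}\Big(-\frac\lambda2z_n|Wz|^2+\frac{\lambda^2}8(Wz\cdot z)^2\Big)\rd z.$$
Let $\gamma:=4\mu(\mu+1)(1-\lambda^2)^{-\mu-2}$. By \eqref{poisson}, the integrals of $z_n|Wz|^2$ and $(Wz\cdot z)^2$ against $\kappa\,\e^{\lambda z_n}$ are $\gamma\lambda|W|^2$ and $\gamma(\tau^2+2|W|^2)$. With $V:=\tau^2-2|W|^2=(2\partial_\rho+\tau)\tau$ and \eqref{q1}, we obtain
$$q_2=-V\,\Pi\Big(\frac{\mu(\mu+1)\lambda}{2(1-\lambda^2)^2}-\frac{\mu^2\lambda}{2(1-\lambda)(1+\lambda)^2}\Big)=\frac{\mu V}8\Big(\frac\mu{1+\lambda}-\frac{\mu-1}{(1+\lambda)^2}\Big).$$
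Thus $U_{2,1}1=\mu V/8$. Furthermore $U_{1,2}1=-\binom\mu2\tau$, $U_{0,3}1=\binom\mu3$ and $T^21=-T\tau=\tau^2-|W|^2$. Insert these into \eqref{densities} and recall that $A_3=0$.
\end{proof}

For $n=2$ the formula gives $c_3(X)=-\frac3{16}\int_{\partial X}H^2\,\rd S$, which completes the proof of Theorem \ref{planar}. In particular, the magnitude function of the unit disk is
$$\frac12R^2+\frac32R+\frac98-\frac3{16}R^{-1}+O(R^{-2}),$$
and it is not a polynomial. For the unit balls in dimensions $3$ and $5$, the coefficient of $R^{n-3}$ in the magnitude function comes out as $1$ and $17/8$. Both values agree with the exact formulas in \cite{barcarbs}.

\begin{remark}
For $n=3$, Proposition \ref{fourth} and the Gauss--Bonnet theorem give
$$c_3(X)=6\pi\chi(\partial X)-\int_{\partial X}H^2\,\rd S,$$
where $\chi(\partial X)$ is the Euler characteristic. This confirms the discovery in \cite{ggwillmore} that the Willmore energy enters $c_3$. However, $c_3$ is positive for a ball and negative for a solid torus. Our formula therefore disagrees with the exact proportionality to $\int_{\partial X}H^2\,\rd S$ stated in \cite[Theorem 2]{ggwillmore} and quoted in \cite[Theorem 6.6]{ggl}. It also disagrees with the sign given in the latter for $n=2$. The main theorem of \cite{ggl} makes no claim about $c_3$ and is unaffected.

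The solid cylinder of radius $r$ in $\R^3$ offers an independent consistency check. Per unit length, the capacity formula of \cite{meckes} leads to minimizing $\int_{\R^2}|(1-\Delta)v|^2$ over $v\in H^2(\R^2)$ with $v=1$ on the disk of radius $r$. Outside the disk, the minimizer is a combination of the Bessel functions $K_0(|x|)$ and $|x|K_1(|x|)$. The minimum is
$$\pi r^2+\frac{4\pi K_1(r)^2}{K_1(r)^2-K_0(r)^2}=\pi r^2+4\pi r+4\pi-\frac\pi{2r}+O(r^{-2}).$$
Since $H=1/(2r)$, the fourth term is $-\int H^2\,\rd S$ per unit length, as Proposition \ref{fourth} predicts.
\end{remark}

\end{document}
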